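\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Partite Saturation of Large Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sat(K_r,K_k[n])$ be the least number of edges in a maximal $K_r$-free
subgraph of the complete $k$-partite graph with parts of size $n$. Roberts
proved that $\sat(K_4,K_4[n])=18n-21$ for large $n$. We show that for all
$k\geq r\geq3$ there are integers $\alpha$ and $c$ such that
$\sat(K_r,K_k[n])=\alpha n-c$ for large $n$, and that $\alpha=k(2r+O(1))$ with
an absolute implied constant. For $k=r\geq4$ we obtain
$2r^2-3r-2\leq\alpha\leq2r^2+30r$, where the previous bounds were
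$(2+o(1))r^2$ and $(3+o(1))r^2$. We also disprove a related conjecture of
Gir\~ao, Kittipassorn and Popielarz.
\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's theorem tells us how many edges a maximal $K_r$-free graph can have.
The opposite question, of how few it can have, was answered by Erd\H{o}s, Hajnal
and Moon~\cite{EHM}. More generally, a spanning subgraph $G$ of a host graph $F$
is \emph{$(H,F)$-saturated} if it is maximal subject to containing no copy of
$H$, and $\sat(H,F)$ is the least number of edges of such a subgraph.

Our host is $K_k[n]$, the complete $k$-partite graph with parts of size $n$.
Ferrara, Jacobson, Pfender and Wenger~\cite{FJPW} found $\sat(K_3,K_k[n])$ for
large $n$. Roberts~\cite{Roberts} then proved that $\sat(K_4,K_4[n])=18n-21$ for
large $n$, and asked for the value of $\sat(K_r,K_r[n])$ when $r\geq5$, at least
up to an error of $o(n)$ or $O(1)$.

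The strongest general results are due to Gir\~ao, Kittipassorn and
Popielarz~\cite{GKP}. Call a $k$-partite graph with parts $X_1,\dots,X_k$, of any
sizes, \emph{saturated} if it is $K_r$-free and any new edge between two
different parts would create a $K_r$. They define $\alpha(k,r)$ to be the minimum
of $\sum_i\deg(x_i)$ over all saturated graphs and all pairwise non-adjacent
vertices $x_1\in X_1,\dots,x_k\in X_k$. For $k\geq r\geq3$ they prove that
$\sat(K_r,K_k[n])=\alpha(k,r)n+o(n)$ and that
\begin{equation}\label{eq:GKP}
k(2r-4)\leq\alpha(k,r)\leq(k-1)\max\{4r-k-6,\,2r-3\}\,.
\end{equation}
For certain pairs with $k\geq2r-3$ they show that the lower bound is attained and
that the error term is $O(1)$. The gap in \eqref{eq:GKP} is widest in the case
$k=r$ of Roberts' problem, where their bounds for $r\geq 4$ are
\[
2r^2-4r+1\leq\alpha(r,r)\leq3(r-1)(r-2)\,,
\]
together with $\alpha(4,4)=18$ and $\alpha(5,5)\geq33$.

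Our main result, Theorem~\ref{thm:main}, determines $\alpha(k,r)/k$ up to an
absolute additive constant for all $k\geq r\geq3$. It also improves the lower
bound on $\alpha(r,r)$ for every $r\geq6$. In Theorem~\ref{thm:linear} we show
that $\sat(K_r,K_k[n])-\alpha(k,r)n$ is always constant for large $n$. Together
these give, for every $r\geq4$ and all large $n$,
\[
\sat(K_r,K_r[n])=\alpha(r,r)\,n-c_r
\qquad\text{with}\qquad
2r^2-3r-2\leq\alpha(r,r)\leq2r^2+30r\,,
\]
where $c_r$ depends only on $r$. For $r=4$ the lower bound is Roberts'
coefficient $18$.

Roberts proposed to approach the problem through $m(r,s)$, the least order of a
$K_s$-free $r$-partite graph in which any $s-1$ parts contain a $K_{s-1}$. A
conjecture in~\cite{GKP} asserts in particular that $m(r,r-1)=3r-6$. We show in
Theorem~\ref{thm:m} that this fails for all $r\geq13$, and that in fact
$m(r,r-1)=2r+O(\sqrt r)$.

\smallskip
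\paragraph{\bf Notation}
We write $[\ell]=\{1,\dots,\ell\}$. The neighbourhood of a vertex $v$ is $N(v)$,
and $N(L)$ is the union of the neighbourhoods of the vertices of $L$. We identify
a set of vertices with the subgraph it induces. To \emph{clone} a vertex is to
add to its part a new vertex with the same neighbourhood.

\smallskip
\paragraph{\bf Organisation}
The bounds on $\alpha(k,r)$ are proved in Section~\ref{sec:main}.
Section~\ref{sec:linear} deals with the dependence on $n$ and
Section~\ref{sec:m} with $m(r,r-1)$. Section~\ref{sec:end} records what remains
open.

\section{The Partite Saturation Number of $K_r$}\label{sec:main}

\begin{theorem}\label{thm:main}
For all $k\geq r\geq3$ we have
\[
k(2r-4)\leq\alpha(k,r)\leq k(2r+30)\,.
\]
Moreover $\alpha(r,r)\geq r(2r-3)-2$ for all $r\geq4$.
\end{theorem}

The first inequality is part of \eqref{eq:GKP} and the other two are new. We
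begin with the construction. As in \cite{Roberts} and \cite{GKP} we only build
part of a saturated graph and add the remaining edges greedily. The next lemma
accounts for the cost of doing so.

\begin{lemma}\label{lem:frame}
Let $F$ be a $K_r$-free $r$-partite graph with parts $V_1,\dots,V_r$. Suppose
that there are sets $N_i\subseteq V(F)\setminus V_i$ such that no $N_i$ contains
a $K_{r-1}$ but every $N_i\cap N_j$ contains a $K_{r-2}$. Say that
$v\in V(F)\setminus V_i$ is \emph{blocked for $i$} if $N_i\cup\{v\}$ contains a
$K_{r-1}$, and let $f_i$ be the number of vertices of $V(F)\setminus V_i$ which
are not blocked for $i$. Then for all $k\geq r$
\[
\alpha(k,r)\leq\sum_{i=1}^rf_i+(k-r)\big(f_1+|V_1|\big)\,.
\]
\end{lemma}

\begin{proof}
For $r<i\leq k$ put $V_i=\emptyset$ and $N_i=N_1$. For each $i\in[k]$ add to
$V_i$ a new vertex $x_i$ with neighbourhood $N_i$. The graph is still $K_r$-free,
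so we may add edges between different parts until it is saturated. No edge
$x_ix_j$ is added, since it would complete a $K_r$. For the same reason $x_i$ is
never joined to a vertex $v$ for which $N_i\cup\{v\}$ contains a $K_{r-1}$. So in
the end $\deg(x_i)\leq f_i$ for $i\leq r$ and $\deg(x_i)\leq f_1+|V_1|$ for
$i>r$.
\end{proof}

In our graph $F$ all but three parts have three vertices, and a typical $N_i$
contains two of them. The difficulty is to block the third vertex of almost every
part without creating a $K_r$. We do this differently in the parts of odd and of
even index.

Let $r\geq7$ and $\ell=r-3$. For each \emph{position} $s\in\ZZ$ take a set
$V_s=\{a_s,b_s,c_s\}$ of three \emph{letters}. The following pairs of letters,
and no others, are said to \emph{clash}.
\begin{enumerate}[label=(C\arabic*)]
\item $a_sb_{s+1}$ and $b_sc_{s+1}$, for all $s$.
\item $b_sa_{s+2}$ and $c_sb_{s+2}$, for even $s$.
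\item $a_sc_{s+4}$, for even $s$.
\item $c_sa_{s'}$, for odd $s$ and $s'$ with $s<s'$.
\end{enumerate}
A \emph{word on $S\subseteq\ZZ$} consists of one letter from each position of
$S$, with no two clashing. For $t\in[\ell]$ let
\[
D_t=\{a_s,b_s:1\leq s<t\}\cup\{b_s,c_s:t<s\leq\ell\}\,.
\]
A \emph{full word} is a word on $[\ell]$, and a \emph{$t$-word} is a word on
$[\ell]\setminus\{t\}$ contained in $D_t$. We will use the $t$-words
\[
P_t^1=\{a_1,\dots,a_{t-1},b_{t+1},\dots,b_\ell\}
\quad\text{and}\quad
P_t^2=\{b_1,\dots,b_{t-1},c_{t+1},\dots,c_\ell\}\,.
\]
The letters outside $[\ell]$ serve only as boundary conditions. Put
\[
A=\{a_s:s\leq0\},\qquad B=\{b_s:s\notin[\ell]\},\qquad C=\{c_s:s>\ell\}\,.
\]
As $\ell\geq4$, there is no clash within $A\cup C$ or within $B$. A word is
\emph{compatible} with a set of letters if there is no clash between the two.

\begin{lemma}\label{lem:words}
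Let $t\in[\ell]$.
\begin{enumerate}[label=(\roman*)]
\item No full word and no $t$-word is compatible with $A\cup C$.
\item A $t$-word compatible with $B$ contains $b_j$ for every
$j\in[\ell]\setminus\{t\}$, except possibly for $j=t\pm1$ when $t$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A full word compatible with $A\cup C$ extends by $A\cup C$ to a word on
$\ZZ$. Let $i$ be the first position not carrying an $a$ and $j$ the last
position not carrying a $c$. By (C1) the word contains $c_i$ and $a_j$, so
$i\neq j$. It also contains $a_{i-4}$ and $c_{j+4}$, so $i$ and $j$ are odd by
(C3). Since $c_{j+1}$ is present we have $i\leq j+1$. Hence $i<j$, contradicting
(C4).

If a $t$-word is extended by $A\cup C$, then (C1) forces an $a$ in every position
before $t$ and a $c$ in every position after $t$. Choosing an even $s$ with
$s<t<s+4$ contradicts (C3).

(ii) Extend the word by $B$. Working towards $t$ from either side, (C2) forces a
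$b$ in every even position other than $t$. Now (C1) excludes $a_j$ for odd
$j\leq t-2$ and $c_j$ for odd $j\geq t+2$.
\end{proof}

The graph $F$ has parts $V_1,\dots,V_\ell,Y,Z,W$. Letters in different parts are
adjacent unless they clash. The vertices of $Y\cup Z\cup W$ are called
\emph{controls}. Each control \emph{bans} some letters and is adjacent to all
other letters of $F$. The controls are listed below, where $t$ ranges over
$[\ell]$, and $i,j$ range over the pairs in $[\ell]$ with $1\leq j-i\leq2$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l}
part & control & banned letters\\ \hline
$Y$ & $y_*$ & those clashing with a letter of $A$\\
    & $y_{i,j}$ & $b_i$, $b_j$\\
    & $p_t$ & none\\ \hline
$Z$ & $z_*$ & those clashing with a letter of $C$\\
    & $z_t$ & $a_t$, $c_t$\\
    & $q_t$ & none\\ \hline
$W$ & $w_*$ & none\\
    & $w_0$ & those clashing with a letter of $B$\\
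    & $w_Y^1$, $w_Z^1$ & $b_1$, $a_\ell$ and every $c_s$\\
    & $w_Y^2$, $w_Z^2$ & $c_1$, $b_\ell$ and every $a_s$
\end{tabular}
\end{center}
Thus $|Y|=3\ell-2$, $|Z|=2\ell+1$ and $|W|=6$. For $t\in[\ell]$ let
\[
M_t=W\cup\{y_*,z_*,p_t,q_t\}\cup\{y_{i,j}:t\in\{i,j\}\}
\cup\{z_s:t-1\leq s\leq t+2\}\,,
\]
so that $|M_t|\leq18$. The edges between controls are as follows.
\begin{enumerate}[label=(E\arabic*)]
\item The edges of the triangle $y_*z_*w_*$.
\item The edges of the triangles $y_{i,j}z_sw_0$ with $s\in\{i,j\}$, where $s$ is
required to be odd if $j=i+1$.
\item All edges from $p_t$ to $Z\setminus M_t$ and from $q_t$ to
$Y\setminus M_t$, for each $t$.
\item For $h=1,2$, all edges from $w_Y^h$ to $Y\cup\{q_1,\dots,q_\ell\}$ and from
$w_Z^h$ to $Z\cup\{p_1,\dots,p_\ell\}$.
\end{enumerate}
Finally, writing $\Lambda=V_1\cup\dots\cup V_\ell$, we set $N_t=D_t\cup M_t$ for
$t\in[\ell]$ and
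\begin{gather*}
N_Y=\Lambda\cup\{z_*,w_Z^2,w_0\},\qquad
N_Z=\Lambda\cup\{y_*,w_Y^1,w_0\},\\
N_W=\Lambda\cup\big(Y\cup Z\big)\setminus\{p_1,\dots,p_\ell,q_1,\dots,q_\ell\}\,.
\end{gather*}

\begin{prop}\label{prop:construction}
The graph $F$ and these $r$ sets satisfy the hypotheses of Lemma~\ref{lem:frame}.
Furthermore $f_t\leq2\ell+23$ for all $t\in[\ell]$, and
$f_Y+f_Z+f_W\leq19\ell+10$.
\end{prop}

\begin{proof}
Say that a set of controls \emph{allows} a word if none of them bans a letter of
it. Each of the following allows no full word:
\begin{equation}\label{eq:nofull}
\{y_*,z_*\},\qquad\{y_{i,j},z_s\}\text{ with }s\in\{i,j\},\qquad
\{w_Y^h\},\qquad\{w_Z^h\}\,.
\end{equation}
The first case is Lemma~\ref{lem:words}(i), and in the second all of $V_s$ is
banned. In the last two a full word would contain consecutive letters
$a_sb_{s+1}$ if $h=1$, or $b_sc_{s+1}$ if $h=2$. On the other hand $w_Y^h$ and
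$w_Z^h$ allow $P_t^h$ for every $t$.

\medskip
\emph{Forbidden cliques.}
A triangle of controls containing $w_*$ or $w_0$ is one of those in (E1) and
(E2). So every triangle of controls contains a set from \eqref{eq:nofull}, and
$F$ is $K_r$-free. Every edge of controls within $N_Y$, $N_Z$ or $N_W$ also
contains such a set, so these three sets are $K_{r-1}$-free.

A $K_{r-1}$ in $N_t$ would consist of a triangle in $M_t$ and a $t$-word which it
allows. The only neighbour of $w_Y^h$ in $M_t\cap Z$ is $q_t$, which has no
neighbour in $M_t\cap Y$. So the triangle does not contain $w_Y^h$, and similarly
it does not contain $w_Z^h$. By Lemma~\ref{lem:words}(i) it is not $y_*z_*w_*$.
Hence it is a triangle $y_{i,j}z_sw_0$ with $s,t\in\{i,j\}$. Since it bans all of
$V_s$ we must have $s=t$. The other element of $\{i,j\}$ is then $t\pm2$, or else
it is $t\pm1$ and $t$ is odd. The letter $b$ is banned in that position, which
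contradicts Lemma~\ref{lem:words}(ii).

\medskip
\emph{Common cliques.}
Let $1\leq i<j\leq\ell$. If $j-i\geq3$ then
\[
U_{i,j}=\{a_1,\dots,a_{i-1},\,b_{i+1},\dots,b_{j-1},\,c_{j+1},\dots,c_\ell\}
\]
is a word compatible with $A\cup C$. Indeed only (C3) could give a clash, and the
last $a$ and the first $c$ are at least $5$ positions apart. Together with
$y_*z_*w_*$ this word is a $K_{r-2}$ in $N_i\cap N_j$. If $j-i\leq2$ we instead
take the letters $b_u$ with $u\in[\ell]\setminus\{i,j\}$ and the triangle
$y_{i,j}z_sw_0$, where $s=j$ if $j=i+2$, and $s$ is the odd element of $\{i,j\}$
if $j=i+1$. The remaining intersections contain the following copies of
$K_{r-2}$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l}
$N_Y\cap N_t$ & $P_t^2\cup\{z_*,w_Z^2\}$\\
$N_Z\cap N_t$ & $P_t^1\cup\{y_*,w_Y^1\}$\\
$N_W\cap N_t$ & $P_t^1\cup\{y_{t-2,t},z_t\}$ if $t\geq3$, \
                $P_t^2\cup\{y_{t,t+2},z_t\}$ if $t\leq2$\\
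$N_Y\cap N_Z$ & $\{b_1,\dots,b_\ell,w_0\}$\\
$N_Y\cap N_W$ & $\{c_1,\dots,c_\ell,z_*\}$\\
$N_Z\cap N_W$ & $\{a_1,\dots,a_\ell,y_*\}$
\end{tabular}
\end{center}

\medskip
\emph{Blocked controls.}
Fix $t\in[\ell]$. If $v\in Y\setminus M_t$ then $vq_tw_Y^h$ is a triangle for
$h=1,2$, and if $v\in Z\setminus M_t$ then $p_tvw_Z^h$ is. So $v$ is blocked for
$t$ provided that it allows $P_t^1$ or $P_t^2$. Now $p_s$ and $q_s$ allow both,
$z_s$ allows $P_t^1$ if $s>t$ and $P_t^2$ if $s<t$, and $y_{i,j}$ allows $P_t^1$
if $j<t$ and $P_t^2$ if $i>t$. Thus every control outside $M_t$, except possibly
$y_{t-1,t+1}$, is blocked for $t$.

\medskip
\emph{Blocked letters.}
The letters of $F$ outside $D_t\cup V_t$ are the $c_s$ with $s<t$ and the $a_s$
with $s>t$. In each of the following cases we give a $K_{r-1}$ which contains the
letter in question and otherwise lies in $N_t$.

Let $1<s\leq t-3$. If $s$ is odd then $c_s$ clashes only with $b_{s-1}$ and with
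later letters $a$, so we may take $U_{s,t}\cup\{c_s\}$ and the triangle
$y_*z_*w_*$. If $s$ is even we take
\[
\{b_1,\dots,b_{s-2},\ a_{s-1},\ c_s,\ a_{s+1},\dots,a_{t-1},\
b_{t+1},\dots,b_\ell\}
\]
and the triangle $y_{t-2,t}z_tw_0$. These letters, together with $B$, contain no
clash. For (C1), no $a$ is directly followed by a $b$ and no $b$ by a $c$. For
(C2), the even positions before $s$ carry $b$, those strictly between $s$ and $t$
carry $a$, and $s+2<t$. For (C3) and (C4), the only $c$ is $c_s$, where $s$ is
even and position $s-4$ carries $b$. Also $b_{t-2}$ is not used, so the triangle
allows this word.

For $t+3\leq s<\ell$ we use the mirror images, noting that the clashes are
invariant under $a_u\leftrightarrow c_{-u}$, $b_u\leftrightarrow b_{-u}$. If $s$
is odd we take $U_{t,s}\cup\{a_s\}$ and $y_*z_*w_*$. If $s$ is even we take
\[
\{b_1,\dots,b_{t-1},\ c_{t+1},\dots,c_{s-1},\ a_s,\ c_{s+1},\
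b_{s+2},\dots,b_\ell\}
\]
and $y_{t,t+2}z_tw_0$.

\medskip
So a vertex outside $V_t$ which is not blocked for $t$ either lies in $N_t$ or is
one of $y_{t-1,t+1}$, $c_1$, $c_{t-2}$, $c_{t-1}$, $a_{t+1}$, $a_{t+2}$ and
$a_\ell$. This gives $f_t\leq2(\ell-1)+18+7=2\ell+23$. For the three remaining
parts we count all vertices outside the part, which gives
$f_Y+f_Z+f_W\leq9\ell+2(5\ell+5)$.
\end{proof}

\medskip

We turn to the lower bound. For the rest of this section $G$ is a saturated graph
on $X_1\cup\dots\cup X_r$ with $r\geq4$, the vertices $x_i\in X_i$ are pairwise
non-adjacent, and $N_i$ now denotes $N(x_i)$. No $N_i$ contains a $K_{r-1}$. For
$i\neq j$ we may fix, by saturation, a copy $Q_{ij}=Q_{ji}$ of $K_{r-2}$ in
$N_i\cap N_j$. It has one vertex, written $Q_{ij}(l)$, in each part $X_l$ with
$l\neq i,j$.

The bound in the next lemma is proved in \cite{GKP}, where it is noted that it
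follows from Hajnal's clique collection lemma~\cite{Hajnal}. We use a standard
argument with Hall's theorem, because we need the case of equality.

\begin{lemma}\label{lem:pairs}
We have $|N_i|\geq2r-4$. If equality holds then $N_i$ can be partitioned into
$r-2$ non-adjacent pairs.
\end{lemma}

\begin{proof}
For a clique $S\subseteq N_i$ let $\Gamma(S)$ be the set of vertices of
$N_i\setminus S$ with a non-neighbour in $S$. Suppose that $|\Gamma(S)|<|S|$ for
some clique $S$, and take $S$ minimal. Let $Q$ be any $K_{r-2}$ in $N_i$. As
$(Q\setminus\Gamma(S))\cup S$ is a clique, we have
$|Q\cap\Gamma(S)|\geq|S\setminus Q|$. As
$\Gamma(S\cap Q)\subseteq\Gamma(S)\setminus Q$, it follows that
\[
|\Gamma(S\cap Q)|\leq|\Gamma(S)|-|S\setminus Q|<|S\cap Q|\,.
\]
By minimality $S\subseteq Q$. But $S$ meets some part $X_j$, so this fails for
$Q=Q_{ij}$. Hence $|\Gamma(S)|\geq|S|$ for every clique $S$, and by Hall's
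theorem the vertices of a $K_{r-2}$ in $N_i$ have distinct non-neighbours in
$N_i$.
\end{proof}

Call $i$ \emph{tight} if $|N_i|=2r-4$. For tight $i$ fix a partition as in
Lemma~\ref{lem:pairs}, and write $u^i$ for the partner of $u\in N_i$. Let $T_i$
be the multigraph on $[r]\setminus\{i\}$ which has one edge for each pair,
joining the indices of the parts that contain its two vertices.

\begin{lemma}\label{lem:tree}
If $i$ is tight then $T_i$ is a tree. For $u\in N_i\cap X_l$, let $T_i(u)$ be the
component of $T_i-l$ containing the index of the part of $u^i$. Then the
following hold.
\begin{enumerate}[label=(\roman*)]
\item For $j\neq i$, the only $K_{r-2}$ in $N_i\setminus X_j$ is $Q_{ij}$, and
$u\in Q_{ij}$ if and only if $j\in T_i(u)$.
\item If $s\in T_i(u)$ and $v\in X_s$ is not adjacent to $u$, then $v=u^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $K_{r-2}$ in $N_i\setminus X_j$ contains exactly one vertex of each pair. It
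therefore assigns to each edge of $T_i$ one of its ends, using each vertex other
than $j$ exactly once. So the component of $T_i$ containing $j$ has one more
vertex than it has edges, while every other component has equally many of each.
Since $j$ is arbitrary, $T_i$ is connected, and so it is a tree. In a tree the
assignment is unique: each $l\neq j$ is assigned to the first edge of the path
from $l$ to $j$. This proves (i).

For (ii), suppose first that $v\notin N_i$. By saturation there is a $K_{r-2}$ in
$N_i\cap N(v)$. By (i) this is $Q_{is}$ and it contains $u$, a contradiction. So
$v\in N_i$. No $Q_{ij}$ contains both $u$ and $v$, so $T_i(u)$ and $T_i(v)$ are
disjoint. Every component of $T_i-s$ not containing $l$ lies in $T_i(u)$, and
hence $l\in T_i(v)$. An interior vertex of the path from $l$ to $s$ would now lie
in both $T_i(u)$ and $T_i(v)$. So $ls$ is an edge of $T_i$, and it is the edge of
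the pair $\{u,v\}$.
\end{proof}

For $r=4$, Roberts~\cite{Roberts} showed that at most two parts can have minimum
degree $4$. The following is the analogue for all $r$.

\begin{lemma}\label{lem:two}
At most two indices are tight.
\end{lemma}

\begin{proof}
Suppose that $i$, $j$ and $h$ are distinct and tight. We make two claims, both
valid for every ordering of these three indices, and postpone their proofs.

\begin{claim}\label{cl:components}
The components of $T_i-j$ and of $T_j-i$ have the same vertex sets.
\end{claim}

\begin{claim}\label{cl:leaf}
The vertex $j$ is a leaf of $T_i$.
\end{claim}

Let $u=Q_{ij}(h)$. As $h$ is a leaf of both $T_i$ and $T_j$, the vertex sets of
$T_i(u)$ and $T_j(u)$ are $[r]\setminus\{i,h\}$ and $[r]\setminus\{j,h\}$. Let
$X_s$ be the part containing $u^i$. The tree $T_i$ has at least three vertices,
so its leaves $j$ and $h$ are not adjacent, and $s\neq j$. Hence $s\in T_j(u)$,
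and $u^i=u^j$ by Lemma~\ref{lem:tree}(ii). Applying the same lemma to both trees,
we see that $u^i$ is the only non-neighbour of $u$ outside $X_h$. In particular
$u$ is adjacent to all of $Q_{hs}$. It is also adjacent to $x_s$, because
$u^i\in N_i$ and $x_s\notin N_i$. So $Q_{hs}\cup\{u,x_s\}$ is a $K_r$, a
contradiction.

\begin{proof}[Proof of Claim~\ref{cl:components}]
By symmetry it suffices to show that the ends of any edge $ls$ of $T_j-i$ lie in
one component of $T_i-j$. Let $s$ be the end nearer to $i$ in $T_j$, and let
$u=Q_{ij}(l)$. Then $u^j\in X_s$ and $j\in T_i(u)$. If $s\notin T_i(u)$ then the
path from $l$ to $s$ in $T_i$ avoids $j$. If $s\in T_i(u)$ then $u^j=u^i$ by
Lemma~\ref{lem:tree}(ii), so $ls$ is an edge of $T_i$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:leaf}]
If not, then $T_i-j$ has a component $S$ which does not contain $h$. By
Claim~\ref{cl:components}, $S$ is also a component of $T_j-i$. Choose $l\in S$ as
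close as possible to $i$ in $T_h$, and let $u=Q_{ij}(l)$. The path from $l$ to
$h$ passes through $j$ in $T_i$ and through $i$ in $T_j$. So by
Lemma~\ref{lem:tree}(i) the vertex $u$ lies in both $Q_{ih}$ and $Q_{jh}$, which
means that $i,j\in T_h(u)$.

Let $u^h\in X_s$. In $T_h$ the vertex $s$ is closer to $i$ than $l$ is, so
$s\notin S$. If $s\neq i$ then $s\in T_i(u)$, since $T_i(u)$ contains every vertex
of $T_i$ outside $S$. Then $u^h=u^i$, so $s$ is a neighbour of $l$ in $T_i$ which
lies outside $S$, that is, $s=j$. Thus $s\in\{i,j\}$.

The facts that $l\in S$ and $i,j\in T_h(u)$ are symmetric in $i$ and $j$, so we
may assume that $s=j$. Then $j$ separates $l$ from $i$ in $T_h$. By
Claim~\ref{cl:components}, $h$ separates $l$ from $i$ in $T_j$. This is
impossible, because the path from $l$ to $i$ in $T_j$ lies in $S\cup\{i\}$.
\end{proof}

This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
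Lemmas~\ref{lem:pairs} and~\ref{lem:two} give $\alpha(r,r)\geq r(2r-3)-2$ for
$r\geq4$. For $r\geq7$, Lemma~\ref{lem:frame} and
Proposition~\ref{prop:construction} give
\[
\alpha(k,r)\leq\ell(2\ell+23)+19\ell+10+(k-r)(2\ell+26)=k(2r+20)+10r-98\,,
\]
which is less than $k(2r+30)$. For $r\leq6$ the upper bound follows from
\eqref{eq:GKP}, as does the bound $\alpha(k,r)\geq k(2r-4)$ for all $r$.
\end{proof}

\section{The Growth of Saturation Numbers in $n$}\label{sec:linear}

\begin{theorem}\label{thm:linear}
For all $k\geq r\geq3$ there is an integer $c=c(k,r)$ such that for all large
enough $n$
\[
\sat(K_r,K_k[n])=\alpha(k,r)\,n-c\,.
\]
\end{theorem}

Both \cite{Roberts} and \cite{GKP} show that only boundedly many vertices of low
degree are adjacent to other vertices of low degree. We need a version of their
lemma in which one end of the edge may have large degree. We use the sunflower
lemma of Erd\H{o}s and Rado~\cite{ER} in the following form: for all $d$ and $q$,
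every long enough sequence of sets of size at most $d$ has $q$ terms whose
pairwise intersections are all equal.

\begin{lemma}\label{lem:low}
For all $k$ and $d$ there is a constant $K$ with the following property. Let $L$
and $R$ be sets of vertices in a saturated $k$-partite graph. Suppose that each
vertex of $L$ has degree at most $d$ and each vertex of $R$ has at most $d$
neighbours in $N(L)$. Then at most $K$ vertices of $R$ have a neighbour in $L$.
\end{lemma}

\begin{proof}
Otherwise there is a long sequence of edges $u_sv_s$ with $u_s\in L$, $v_s\in R$
and the $v_s$ distinct. Passing to a subsequence, we may assume that all $u_s$
lie in one part and all $v_s$ in another. Let $B_s=N(v_s)\cap N(L)$ and
$S_s=N(u_s)\cup B_s$, so that $|S_s|\leq2d$. By the sunflower lemma we may assume
that there is a set $S$ with $S_s\cap S_t=S$ for all $s\neq t$. By the pigeonhole
principle we may also assume that $B_s\cap S$ does not depend on $s$. If $K$ is
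large enough then at least $d+1$ terms remain, so $u_1$ is not adjacent to some
$v_t$. By saturation there is a $K_{r-2}$ in
\[
N(u_1)\cap N(v_t)\subseteq S_1\cap B_t=S\cap B_t\subseteq N(v_1)\,.
\]
Together with $u_1$ and $v_1$ it forms a $K_r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Write $\alpha=\alpha(k,r)$ and $f(n)=\sat(K_r,K_k[n])-\alpha n$. As observed in
\cite{GKP}, cloning pairwise non-adjacent vertices $x_1,\dots,x_k$, one from each
part, keeps a graph saturated. Doing this repeatedly in a graph which attains
$\alpha$ shows that $f$ is bounded above. We show that $f$ is bounded below and
eventually non-increasing. As $f$ takes integer values, this is enough.

Let $n$ be large and let $G$ be a $(K_r,K_k[n])$-saturated graph with
$\alpha n+f(n)$ edges. Put $d=4\alpha$, take $K$ from Lemma~\ref{lem:low}, and
call a vertex \emph{low} if its degree is at most $d$. Let $L$ be the set of low
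vertices with no low neighbour, and let $U=V(G)\setminus L$. Then $L$ is
independent, and by Lemma~\ref{lem:low} at most $K$ vertices of $U$ are low.

Let $R$ be the set of vertices of $U$ with at most $d$ neighbours in $U$. Any
vertex of $R$ which is not low has a neighbour in $L$. Since $N(L)\subseteq U$, a
second application of Lemma~\ref{lem:low} gives $|R|\leq2K$. Therefore
\[
e(U)\geq2\alpha\big(|U|-2K\big)\,.
\]
As $e(G)\leq\alpha n+O(1)$, this implies that $|U|\leq n/2+O(1)$. In particular
$L$ meets every part. Let $x_i$ have least degree among the vertices of $L$ in
the $i$th part, and let $\sigma=\sum_i\deg(x_i)$. By definition
$\sigma\geq\alpha$. We have $e(G)\geq\sigma(n-|U|)+e(U)$, and so
\[
f(n)\geq(\sigma-\alpha)\big(n-|U|\big)+\alpha|U|-4\alpha K\,.
\]
This shows that $f(n)\geq-4\alpha K$. Since $f$ is bounded above, it also shows
that $\sigma=\alpha$ for large $n$. Cloning each $x_i$ once now gives
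$f(n+1)\leq f(n)$.
\end{proof}

\section{Roberts' Function $m(r,r-1)$}\label{sec:m}

Recall that $m(r,r-1)$ is the least order of a $K_{r-1}$-free $r$-partite graph
in which a $K_{r-2}$ survives the deletion of any two parts. In \cite{GKP} it is
denoted by $\beta_2(r,r-1)$. There it is shown that
$2r-3\leq m(r,r-1)\leq3r-6$, and it is conjectured that $\beta_2(k,s)=4s-k-2$
whenever $2\leq s<k<2s-1$. This would make the upper bound exact.

\begin{theorem}\label{thm:m}
Let $g\geq2$ and $1\leq h\leq r-3$ be integers with $gh\geq r-3$. Then
\[
m(r,r-1)\leq2r+3h+g-5\,.
\]
In particular $m(r,r-1)=2r+O(\sqrt r)$, and $m(r,r-1)<3r-6$ for all $r\geq13$.
\end{theorem}

\begin{proof}
Arrange $r-3$ \emph{cells} in $h$ non-empty rows of length at most $g$, each
starting in column $1$. Every cell is a part with two vertices, labelled $0$ and
$1$. Vertices of different cells are adjacent, except that the $1$ of a cell is
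not adjacent to the $0$ of the next cell in its row. The other three parts
consist of controls:
\[
Y=\{y_0,\dots,y_h\},\qquad Y'=\{y_0',\dots,y_h'\},\qquad
Z=\{z_1,\dots,z_h,t_1,\dots,t_{g-1}\}\,.
\]
This makes $2r+3h+g-5$ vertices in all. As before, a control is adjacent to the
vertices of cells which it does not ban. For $i\in[h]$, each of $y_i$, $y_i'$ and
$z_i$ bans the $0$ in the first cell and the $1$ in the last cell of row $i$. The
control $t_s$ bans every $1$ in column $s$ and every $0$ in column $s+1$, while
$y_0$ and $y_0'$ ban nothing. For $i\in[h]$ we join $y_i$ to $y_i'$, and we join
both of them to $z_j$ for all $j\neq i$ and to $t_s$ whenever row $i$ has more
than $s$ cells. We also join $y_0$ and $y_0'$ to $z_1,\dots,z_h$.

Consider a run of consecutive cells in a row, in which the first $0$ and the last
$1$ are banned by the controls of some clique. The clique must miss a cell of the
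run. It can miss any one prescribed cell, by using $1$ before it and $0$ after
it. Each edge of controls gives at least one such run. Each triangle of controls
gives two disjoint runs: rows $i$ and $j$ for $y_iy_i'z_j$, and the two pieces of
row $i$ for $y_iy_i't_s$. So no clique has more than $r-2$ vertices.

Now delete two parts. For cells in distinct rows $i$ and $j$ use $y_iy_i'z_j$.
For cells in columns $s<s'$ of row $i$ use $y_iy_i't_s$. For a cell in row $i$
together with $Z$, $Y'$ or $Y$, use $y_iy_i'$, $y_0z_i$ or $y_0'z_i$
respectively. For two parts of controls use whichever of $y_0$, $y_0'$ and $t_1$
remains. In each case fill the runs as above. Fill the other rows with $0$,
except that if $t_s$ is used they switch to $1$ after column $s$. This gives a
$K_{r-2}$.

For the last two statements take $g=h=\lceil\sqrt r\rceil$, and then $h=2$ and
$g=\lceil(r-3)/2\rceil$. The second choice gives
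$m(r,r-1)\leq2r+\lfloor r/2\rfloor$.
\end{proof}

Since $\alpha(r,r)\leq(r-1)\,m(r,r-1)$ by \cite{Roberts,GKP}, it follows that the
upper bound $3(r-1)(r-2)$ on $\alpha(r,r)$ is not attained for any $r\geq13$.

\section{Concluding Remarks}\label{sec:end}

We have not determined $\alpha(r,r)$ exactly for any $r\geq5$, nor the constant
$c$ of Theorem~\ref{thm:linear}. Theorem~\ref{thm:main} shows that
\[
\alpha(r,r)=r(2r-4)+\Theta(r)\,,
\]
so the general lower bound in \eqref{eq:GKP} has the correct leading term when
$k=r$, and we know the order of its error. It would be interesting to decide
whether $(\alpha(r,r)-2r^2)/r$ converges. A limit would lie between $-3$ and
$30$, and we have not tried to optimise the second of these numbers. For $r=5$ we
only recover the bound of \cite{GKP}, so $33\leq\alpha(5,5)\leq36$ is still the
first open case.

It also remains to find the order of $m(r,r-1)-2r$. If this tends to infinity
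then, by Theorem~\ref{thm:main}, the bound $\alpha(r,r)\leq(r-1)\,m(r,r-1)$ is
strict for all large $r$.

\begin{thebibliography}{9}

\bibitem{EHM}
P.~Erd\H{o}s, A.~Hajnal and J.~W.~Moon, \emph{A problem in graph theory},
Amer. Math. Monthly \textbf{71} (1964), 1107--1110.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado, \emph{Intersection theorems for systems of sets},
J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem{FJPW}
M.~Ferrara, M.~S.~Jacobson, F.~Pfender and P.~S.~Wenger,
\emph{Graph saturation in multipartite graphs}, arXiv:1408.3137.

\bibitem{GKP}
A.~Gir\~ao, T.~Kittipassorn and K.~Popielarz,
\emph{Partite saturation of complete graphs}, arXiv:1708.01607.

\bibitem{Hajnal}
A.~Hajnal, \emph{A theorem on $k$-saturated graphs},
Canad. J. Math. \textbf{17} (1965), 720--724.

\bibitem{Roberts}
B.~Roberts, \emph{Partite saturation problems}, arXiv:1506.02445.

\end{thebibliography}

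\end{document}
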